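\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tG}{\widetilde{\mathrm G}}
\newcommand{\fs}{\mathrm s}
\newcommand{\fa}{\mathrm a}
\newcommand{\fb}{\mathrm b}
\newcommand{\fc}{\mathrm c}
\newcommand{\fd}{\mathrm d}
\newcommand{\les}{\leqslant_{\mathrm s}}
\newcommand{\leg}{\leqslant_{\mathrm g}}
\newcommand{\hx}{\widehat x}
\newcommand{\hy}{\widehat y}
\newcommand{\ov}{\operatorname{ov}}

\title{Four functions inequalities for Grothendieck positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

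\begin{document}

\begin{abstract}
We strengthen the Ahlswede--Daykin--Schur inequality of Chan, Chen, Pak and Soskin in two
directions at once. Schur positivity is replaced by Grothendieck positivity, and join and meet are
replaced by any monotone, translation equivariant pair of operations that preserves sums. The
result holds for skew shapes. It contains the recent inequalities of Speyer, of Le--Nguyen and of
Guo--Kang--Liu--Xiong, and it proves the conjectured Schur positive Klartag--Lehec inequality.
For straight shapes, we characterize the equivariant operations for which such an inequality holds.
The main tool is a new $K$-theoretic Littlewood--Richardson rule.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
A four functions theorem turns a pointwise inequality between four weights into an inequality
between their total masses. The first such theorem, due to Ahlswede and Daykin \cite{AD78}, uses
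join and meet. A second one, due to Klartag and Lehec \cite{KL19}, uses rounded midpoints.
The same two pairs of operations appear in the theory of symmetric functions, where each of them
increases a product of two Schur functions \cite{LPP07}.

Chan, Chen, Pak and Soskin \cite{CCPS26} brought the two subjects together in the case of join and
meet. They conjectured the version for midpoints, asked for a four functions version of Speyer's
inequality \cite{Spe26}, and asked for an extension to skew stable Grothendieck polynomials.
We prove a single inequality which settles all three problems. It holds in the Grothendieck
basis, where the only case previously known to us is the two-term join--meet inequality for
straight shapes \cite{GKLX26}.

\subsection{Halikias--Klartag--Slomka inequality}
Let $\varphi:\zz\to\zz$ satisfy $\varphi(0)=0$ and $\varphi(j+1)-\varphi(j)\in\{0,1\}$ for all $j$.
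We call the operations
\[
x\sqcup y \,:=\, y+\varphi(x-y), \qquad x\sqcap y\,:=\,x-\varphi(x-y)
\]
a \emph{balanced pair}, and apply them to vectors coordinatewise. The choice
$\varphi(j)=\max\{j,0\}$ gives $(\vee,\wedge)$. The choice $\varphi(j)=\lceil j/2\rceil$ gives
$\lceil\frac{x+y}2\rceil$ and $\lfloor\frac{x+y}2\rfloor$. Balanced pairs are exactly the pairs of
operations on $\zz$ which commute with translations, preserve the sum $x+y$, and take partitions to
partitions when applied coordinatewise.

\begin{thm}[HKS inequality, a case of {\cite[Thm.~1.3]{HKS21}}]\label{thm:HKS}
Let $(\sqcup,\sqcap)$ be a balanced pair, and let $f_1,\dots,f_4:\zz^m\to\rr_{\ge0}$ satisfy
$f_1(x)f_2(y)\le f_3(x\sqcup y)f_4(x\sqcap y)$ for all $x,y\in\zz^m$. Then
\[
\Big(\sum_x f_1(x)\Big)\Big(\sum_x f_2(x)\Big)\ \le\ \Big(\sum_x f_3(x)\Big)\Big(\sum_x f_4(x)\Big).
\]
\end{thm}

The two choices of $\varphi$ above give the Ahlswede--Daykin and the Klartag--Lehec inequalities.

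\subsection{Schur positive inequalities}
A \emph{skew shape} is a pair of partitions $\theta=(\lambda,\mu)$ with $\mu\subseteq\lambda$, also
written $\lambda/\mu$. Let $\cS$ be the set of skew shapes, and let $\cS_\ell\subset\zz^{2\ell}$ consist
of those in which $\lambda$ has at most $\ell$ nonzero parts. We write $F\les F'$ if $F'-F$ is Schur
positive.

For shapes in $\cS_\ell$, write $(\theta,\theta')\preccurlyeq(\tau,\tau')$ if
$\theta+\theta'=\tau+\tau'$ and if $\tau_i-\tau_j$ lies weakly between $\theta_i-\theta_j$ and
$\theta'_i-\theta'_j$ for all $i,j\in[2\ell]$. Then
\begin{equation}\label{eq:Speyer}
(\theta,\theta')\preccurlyeq(\tau,\tau')\quad\Longrightarrow\quad
\fs_\theta\,\fs_{\theta'}\ \les\ \fs_\tau\,\fs_{\tau'}.
\end{equation}
Lam, Postnikov and Pylyavskyy \cite{LPP07} proved this for join and meet and for rounded midpoints.
Speyer \cite{Spe26} proved it for all straight shapes, and Le and Nguyen \cite[Thm.~1.2]{LN26} for all
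skew shapes. The following theorem is our starting point.

\begin{thm}[skew ADS inequality {\cite[Thms.~1.6 and~1.7]{CCPS26}}]\label{thm:ADS}
Let $\fa,\fb,\fc,\fd:\cS\to\rr_{\ge0}$ satisfy
$\fa(\theta)\fb(\theta')\le\fc(\theta\vee\theta')\fd(\theta\wedge\theta')$ for all $\theta,\theta'$. Then
\[
\Big(\sum_\theta\fa(\theta)\fs_\theta\Big)\Big(\sum_\theta\fb(\theta)\fs_\theta\Big)\ \les\
\Big(\sum_\theta\fc(\theta)\fs_\theta\Big)\Big(\sum_\theta\fd(\theta)\fs_\theta\Big).
\]
\end{thm}

\subsection{Grothendieck positivity}
Let $\tG_\theta$ be Buch's skew stable Grothendieck polynomial with the signs removed, that is, the
generating function of set-valued tableaux of shape $\theta$ (see \S\ref{ss:SVT}). Its lowest degree
component is $\fs_\theta$. We write $F\leg F'$ if $F'-F$ is a nonnegative combination of the
functions $\tG_\kappa$ indexed by partitions. Each $\tG_\kappa$ is Schur positive \cite{Len00}, so
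$\leg$ implies $\les$.

Thomas and Yong \cite[Conj.~9.2]{TY09} conjectured that
\begin{equation}\label{eq:TY}
\tG_\lambda\,\tG_\mu\ \leg\ \tG_{\lambda\vee\mu}\,\tG_{\lambda\wedge\mu}
\end{equation}
for all partitions $\lambda,\mu$. The weaker form with $\les$ was proved in \cite[Thm.~1.8]{CCPS26} and
refined in \cite{GKL26}. Guo, Kang, Liu and Xiong \cite{GKLX26} then proved \eqref{eq:TY} using the
geometric Satake equivalence.

\subsection{Main results}
Inequalities between infinite sums are understood coefficientwise, with values in $[0,\infty]$.

\begin{thm}[HKSG inequality]\label{thm:main}
Let $(\sqcup,\sqcap)$ be a balanced pair, and let $\fa,\fb,\fc,\fd:\cS\to\rr_{\ge0}$ satisfy
\begin{equation}\label{eq:cond}\tag{cond}
\fa(\theta)\,\fb(\theta')\ \le\ \fc(\theta\sqcup\theta')\,\fd(\theta\sqcap\theta')
\qquad\text{for all }\theta,\theta'.
\end{equation}
Then
\begin{equation}\label{eq:HKSG}\tag{HKSG}
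\Big(\sum_\theta\fa(\theta)\tG_\theta\Big)\Big(\sum_\theta\fb(\theta)\tG_\theta\Big)\ \leg\
\Big(\sum_\theta\fc(\theta)\tG_\theta\Big)\Big(\sum_\theta\fd(\theta)\tG_\theta\Big).
\end{equation}
More precisely, for every $\pi\in\cS$,
\begin{equation}\label{eq:fiber}
\sum_{\theta+\theta'=\pi}\fa(\theta)\fb(\theta')\,\tG_\theta\tG_{\theta'}\ \leg\
\sum_{\theta+\theta'=\pi}\fc(\theta)\fd(\theta')\,\tG_\theta\tG_{\theta'}.
\end{equation}
Both inequalities remain true with $\fs$ and $\les$ in place of $\tG$ and $\leg$.
\end{thm}

For the pair $(\vee,\wedge)$, the last sentence is Theorem~\ref{thm:ADS}, and \eqref{eq:HKSG} upgrades the
ADG inequality \cite[Thm.~9.4]{CCPS26} from $\les$ to $\leg$ and from straight to skew shapes. For
rounded midpoints and functions supported on straight shapes, we obtain the following.

\begin{cor}[{\cite[Conj.~11.5]{CCPS26}}]\label{cor:KLS}
Let $\fa,\fb,\fc,\fd$ be nonnegative functions on partitions such that
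$\fa(\lambda)\fb(\mu)\le\fc\big(\lceil\frac{\lambda+\mu}2\rceil\big)\,\fd\big(\lfloor\frac{\lambda+\mu}2\rfloor\big)$
for all $\lambda,\mu$. Then
\[
\Big(\sum_\lambda\fa(\lambda)\fs_\lambda\Big)\Big(\sum_\lambda\fb(\lambda)\fs_\lambda\Big)\ \les\
\Big(\sum_\lambda\fc(\lambda)\fs_\lambda\Big)\Big(\sum_\lambda\fd(\lambda)\fs_\lambda\Big).
\]
\end{cor}

This implies a second conjecture from the same paper (Corollary~\ref{cor:SLC}). Indicator functions
of single shapes give a common generalization of \eqref{eq:Speyer} and \eqref{eq:TY}.

\begin{cor}[$K$-theoretic Speyer inequality]\label{cor:KSpeyer}
If $(\theta,\theta')\preccurlyeq(\tau,\tau')$, then
$\tG_\theta\,\tG_{\theta'}\leg\tG_\tau\,\tG_{\tau'}$.
\end{cor}

Thus Theorem~\ref{thm:main} is a four functions version of Speyer's inequality, as requested in
\cite[\S12.5]{CCPS26}. Corollary~\ref{cor:KSpeyer} answers the question in \cite[\S12.6]{CCPS26}, and
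gives a combinatorial proof of \eqref{eq:TY}.

Our second result covers operations which need not act coordinatewise. Every translation
equivariant, sum preserving pair of operations on $\zz^m$ has the form
\begin{equation}\label{eq:Phi}
x\sqcup y\,=\,y+\Phi(x-y),\qquad x\sqcap y\,=\,x-\Phi(x-y)
\end{equation}
for some $\Phi:\zz^m\to\zz^m$. We say that $\Phi$ has the \emph{four functions property} if
Theorem~\ref{thm:HKS} holds for this pair and all finitely supported functions. Put
$\tG_\lambda=\fs_\lambda=0$ if $\lambda\in\zz^\ell$ is not a partition.

\begin{thm}[classification]\label{thm:class}
For a map $\Phi:\zz^\ell\to\zz^\ell$ and the pair \eqref{eq:Phi}, the following are equivalent.
\begin{enumerate}
\item[(i)] The inequality \eqref{eq:HKSG}, with sums over $\zz^\ell$, holds for all finitely supported
$\fa,\fb,\fc,\fd:\zz^\ell\to\rr_{\ge0}$ satisfying \eqref{eq:cond}.
\item[(ii)] The same holds with $\fs$ and $\les$ in place of $\tG$ and $\leg$.
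\item[(iii)] The map $\Phi$ has the four functions property, and $\Phi(v)_i-\Phi(v)_j$ lies weakly between
$0$ and $v_i-v_j$ for all $v\in\zz^\ell$ and $i,j\in[\ell+1]$. Here $v_{\ell+1}=\Phi(v)_{\ell+1}=0$.
\end{enumerate}
\end{thm}

In particular, every four functions theorem of this kind for Schur positivity also holds for
Grothendieck positivity.

\subsection{The method}
We follow the strategy of Speyer \cite{Spe26}, extended to skew shapes in \cite{LN26}. He counts
Littlewood--Richardson coefficients by arrays called \emph{skeps} and freezes half of each array. The
other half ranges over a set cut out by difference inequalities, and the octahedron recurrence of
\cite{HK06} gives a symmetry of this set. Skeps are closely related to the \emph{shuffle tableaux} of
Nguyen and Pylyavskyy \cite{NP25,NNW25}, in which the rows of two tableaux are interleaved.

The main work here is a $K$-theoretic version of this structure, built from set-valued tableaux.
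The extra letters hide the symmetry. We expose it by a change of variables which depends on the
frozen data (Lemma~\ref{lem:sym}), and then use the symmetry itself to prove that our objects count
the structure constants (Theorem~\ref{thm:LR}). The last step pairs each vector $x$ with $\pi-x$, a
device that also appears in \cite{Chr09} and \cite{HKS21}. Apart from basic facts, the proof of
Theorem~\ref{thm:main} relies only on Theorem~\ref{thm:HKS} and on Buch's rule (Theorem~\ref{thm:Buch}).

\subsection{Paper structure}
Section~\ref{s:def} fixes notation. We define lattice shuffles in Section~\ref{s:shuffle}, find their
symmetry in Section~\ref{s:sym}, and prove the Littlewood--Richardson rule in Section~\ref{s:LR}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:KSpeyer} are proved in Section~\ref{s:main}, and
Theorem~\ref{thm:class} in Section~\ref{s:class}. Applications are in Section~\ref{s:app}, and open problems
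in Section~\ref{s:final}.

\section{Definitions and notation}\label{s:def}

\subsection{Basic notation}
Let $[n]=\{1,\dots,n\}$ and $(j)_+=\max\{j,0\}$. The shape $\theta=\lambda/\mu$ has boxes $(i,j)$ with
$\mu_i<j\le\lambda_i$, drawn in English notation, and $|\theta|=|\lambda|-|\mu|$. Rows may be empty.
We identify a partition $\lambda$ with the shape $\lambda/\varnothing$.

\subsection{Alcoved sets}
A subset of $\zz^m$ is \emph{alcoved} if it is defined by inequalities of the forms $z_i\le z_j+e$,
$z_i\le e$ and $z_i\ge e$, with constants $e\in\zz$. For example, $\cS_\ell$ is alcoved.

\begin{lemma}\label{lem:alcoved}
An alcoved set is closed under both operations of every balanced pair.
\end{lemma}

\begin{proof}
Both operations are nondecreasing in each argument and commute with translations. So
$z_i\le z_j+e$ and $z'_i\le z'_j+e$ imply $z_i\sqcup z'_i\le(z_j\sqcup z'_j)+e$, and likewise for $\sqcap$.
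Constant bounds are preserved because $e\sqcup e=e\sqcap e=e$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $v,w\in\zz^m$, and suppose that $w_i-w_j$ lies weakly between $0$ and $v_i-v_j$ for all $i,j$. Then
there is $\psi:\zz\to\zz$ with $\psi(j+1)-\psi(j)\in\{0,1\}$ for all $j$ and $\psi(v_i)=w_i$ for all $i$.
\end{lemma}

\begin{proof}
The map $v_i\mapsto w_i$ is well defined, nondecreasing and $1$-Lipschitz. Interpolate between
consecutive values of $v_i$, and extend by constants.
\end{proof}

\subsection{Set-valued tableaux}\label{ss:SVT}
A \emph{set-valued tableau} of shape $\theta$ places a finite nonempty set of positive integers, called
letters, in every box. We require $\max A\le\min B$ if $B$ is immediately to the right of $A$, and
$\max A<\min B$ if $B$ is immediately below $A$. The tableau has \emph{content} $\kappa$ if each letter
$k$ occurs $\kappa_k$ times. Then $\tG_\theta$ is the sum of $t_1^{\kappa_1}t_2^{\kappa_2}\cdots$ over all such
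tableaux.

The \emph{column word} reads the columns from right to left, each from top to bottom. The \emph{row word}
reads the rows from top to bottom, each from right to left. In both words, each box is read in
decreasing order. A word is \emph{lattice} if every prefix has at least as many letters $k$ as letters
$k+1$, for all $k$.

\begin{thm}[Buch {\cite[Thm.~6.9]{Buch02}}, see also {\cite[\S1.2]{MTY25}}]\label{thm:Buch}
The coefficient of $\tG_\kappa$ in $\tG_\theta$ is the number of set-valued tableaux of shape $\theta$ and
content $\kappa$ whose column word is lattice.
\end{thm}

We need the following standard reformulation.

\begin{lemma}\label{lem:row}
The column word of a set-valued tableau is lattice if and only if, for all $r$ and $k$, the number of
letters $k+1$ in the first $r$ rows is at most the number of letters $k$ in the first $r-1$ rows.
\end{lemma}

\begin{proof}
Fix $k$ and erase all letters other than $k,k+1$ from the two words. Call two boxes \emph{paired} if one
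contains $k$ and the other, just below it, contains $k+1$. Each pair contributes a factor $k\,(k+1)$ to
the column word. The $p$ pairs between two consecutive rows contribute a factor $k^p(k+1)^p$ to the row
word. Deleting such factors does not affect the lattice property.

Suppose that boxes $A$ and $B$ each contain $k$ or $k+1$, and that $B$ is strictly below and weakly to
the right of $A$. Then the box in the row of $A$ and the column of $B$ contains $k$ and is paired with
$B$. Hence the unpaired boxes are read in the same order in both words, and one word is lattice if
and only if the other is. Finally, the row word reads the letters $k+1$ of each row before its
letters $k$.
\end{proof}

Define the structure constants by
\[
\tG_\theta\,\tG_{\theta'}\ =\ \sum_\kappa m^\kappa(\theta,\theta')\,\tG_\kappa ,
\]
and put $m^\kappa(\theta,\theta')=0$ if $\theta$ or $\theta'$ is not a skew shape. The product on the left is
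$\tG$ of the shape obtained by placing $\theta'$ to the northeast of $\theta$, so Theorem~\ref{thm:Buch}
applies to it. We have $m^\kappa(\theta,\theta')=0$ if $|\kappa|<|\theta|+|\theta'|$. If
$|\kappa|=|\theta|+|\theta'|$, then $m^\kappa(\theta,\theta')$ is the coefficient of $\fs_\kappa$ in
$\fs_\theta\fs_{\theta'}$.

\section{Lattice shuffles}\label{s:shuffle}

\subsection{The definition}
Let $P$ and $Q$ be set-valued tableaux with shapes in $\cS_\ell$. List their rows alternately:
\[
(R_1,R_2,\dots,R_{2\ell})\ =\ (P_1,Q_1,P_2,Q_2,\dots,P_\ell,Q_\ell),
\]
and let $R_0$ and $R_{2\ell+1}$ be empty. Let $\#_r(k)$ be the number of letters $k$ in $R_1,\dots,R_r$. Let
$\ov_r(k)$ be the number of columns in which $R_{r-1}$ contains $k$ and $R_{r+1}$ contains $k+1$. Note
that these are consecutive rows of the same tableau.

\begin{definition}
The pair $(P,Q)$ is a \emph{lattice shuffle} if
\begin{equation}\label{eq:lattice}
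\#_r(k+1)+\ov_r(k)\ \le\ \#_{r-1}(k)\qquad\text{for all } r\in[2\ell],\ k\ge1.
\end{equation}
Let $N^\kappa_\ell(\theta,\theta')$ be the number of lattice shuffles of total content $\kappa$ in which $P$
has shape $\theta$ and $Q$ has shape $\theta'$.
\end{definition}

\begin{ex}
For $\theta=\theta'=(1,1)$, the lattice shuffles $(P_1,Q_1,P_2,Q_2)$ are
\[
(1,1,2,2),\quad(1,1,2,3),\quad(1,1,2,\{2,3\}),\quad(1,2,3,4),\quad(1,\{1,2\},3,4).
\]
This agrees with $\tG_{11}^{\,2}=\tG_{22}+\tG_{211}+\tG_{221}+\tG_{1111}+\tG_{2111}$.
\end{ex}

\subsection{Coordinates for one tableau}
Fix $n\ge1$. Until the end of Section~\ref{s:sym}, all letters lie in $[n]$. A \emph{site} is a pair $(i,k)$
with $i\in[\ell]$ and $0\le k\le n$. For a site $u=(i,k)$ with $k<n$, we always write
\[
v=(i,k+1),\qquad w=(i+1,k+1),\qquad o=(i,0).
\]
A condition stated in terms of $u,v,w,o$ is imposed for all such $u$. When $i=\ell$, the inequalities
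involving $w$ are omitted.

Let $P$ have shape $\lambda/\mu$. For a site $u=(i,k)$, let $x_u$ be $\mu_i$ plus the number of boxes in
row $i$ with minimum at most $k$. Let $\varepsilon_u=1$ if one of these boxes contains $k+1$, and
$\varepsilon_u=0$ otherwise. Such a box must lie in column $x_u$. Put $\hx_u=x_u-\varepsilon_u$. Then
\begin{equation}\label{eq:interval}
\text{the letter $k+1$ occurs in row $i$ exactly in the columns $j$ with }\ \hx_u<j\le x_v .
\end{equation}

\begin{lemma}\label{lem:coord}
The map $P\mapsto(x,\varepsilon)$ is a bijection from set-valued tableaux with shape in $\cS_\ell$ onto pairs
of arrays with $x_u\in\zz$, $\varepsilon_u\in\{0,1\}$ and $\varepsilon_{(i,n)}=0$, which satisfy
\begin{equation}\label{eq:T}\tag{T}
0\le x_o\le\hx_u,\qquad x_u\le x_v,\qquad x_w\le\hx_u .
\end{equation}
The shape of $P$ is given by $\lambda_i=x_{(i,n)}$ and $\mu_i=x_{(i,0)}$.
\end{lemma}

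\begin{proof}
For a tableau, only the last inequality needs proof. If it fails, put $j=\hx_u+1$. Then
$\mu_{i+1}\le\mu_i<j\le x_w\le\lambda_{i+1}\le\lambda_i$, so both $(i,j)$ and $(i+1,j)$ are boxes. The upper one
has maximum at least $k+1$ and the lower one has minimum at most $k+1$, a contradiction.

Conversely, \eqref{eq:T} implies that $\lambda/\mu\in\cS_\ell$. Fill this shape according to
\eqref{eq:interval}. The boxes of row $i$ with $x_u<j\le x_v$ have minimum $k+1$, so no box is empty.
Suppose that $(i,j)$ contains $k+1$. Then $j\ge x_u$, so the box to its right has minimum at least $k+1$.
Also $j>\hx_u\ge x_w$, so the box below it has minimum greater than $k+1$. Thus the filling is a
set-valued tableau, and its coordinates are $(x,\varepsilon)$.
\end{proof}

\subsection{Coordinates for a shuffle}
Let $(x,\varepsilon)$ and $(y,\eta)$ be the coordinates of $P$ and $Q$, and put $\hy=y-\eta$. The
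\emph{content array} of $(P,Q)$ is $C(i,k):=\#_{2i}(k)$, for $0\le i\le\ell$ and $k\in[n]$. Define
\begin{equation}\label{eq:delta}
\delta_{(i,k)}:=\big(C(i,k+1)-C(i-1,k)\big)_+\quad\text{for }0<k<n,\qquad
\delta_{(i,0)}:=\delta_{(i,n)}:=0 .
\end{equation}

\begin{lemma}\label{lem:L}
The pair $(P,Q)$ is a lattice shuffle if and only if
\begin{equation}\label{eq:L}\tag{L}
\hx_u\le x_v-\delta_v,\qquad x_w\le x_u-\delta_u,\qquad
\hy_u+\delta_u\le y_v,\qquad \hy_w+\delta_w\le\hy_u .
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:lattice} is trivial for $k\ge n$. Let $0<k<n$ and $D=C(i,k+1)-C(i-1,k)$. By
\eqref{eq:interval} and \eqref{eq:T},
\[
\ov_{2i}(k)=\big(x_{(i+1,k+1)}-\hx_{(i,k-1)}\big)_+,\qquad
\ov_{2i-1}(k)=\big(y_{(i,k+1)}-\hy_{(i-1,k-1)}\big)_+ ,
\]
except that $\ov_{2\ell}(k)=\ov_1(k)=0$. Also,
\[
\#_{2i-1}(k)=C(i-1,k)+x_{(i,k)}-\hx_{(i,k-1)},\qquad
\#_{2i-1}(k+1)=C(i,k+1)-y_{(i,k+1)}+\hy_{(i,k)} .
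\]
Hence \eqref{eq:lattice} for $r=2i$ and for $r=2i-1$ reads, respectively,
\[
\max\{\hx_{(i,k-1)},\,x_{(i+1,k+1)}\}\le x_{(i,k)}-D,\qquad
\hy_{(i,k)}+D\le\min\{y_{(i,k+1)},\,\hy_{(i-1,k-1)}\},
\]
where terms from nonexistent rows are omitted. If $D>0$, these are the inequalities in \eqref{eq:L} which
involve $\delta_{(i,k)}$. If $D\le0$, they follow from \eqref{eq:T}. Every inequality in \eqref{eq:L} whose
$\delta$ is zero also follows from \eqref{eq:T}.
\end{proof}

\section{The hidden symmetry}\label{s:sym}

\subsection{Light and heavy sites}
Fix an integer array $C$ with $C(0,k)=0$, and define $\delta$ by \eqref{eq:delta}. Call a site $u$
\emph{heavy} if $\delta_u>0$, and \emph{light} otherwise. Put $h_u=1$ or $h_u=0$ accordingly. The sites
$(i,0)$ and $(i,n)$ are light. A site $u=(i,k)$ with $k<n$ has \emph{type} LL, LH, HL or HH, according to
whether $u$ and $v$ are light or heavy.

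We now change variables. Let
\[
X_u:=x_u,\qquad Y_u:=y_u-h_u\eta_u,\qquad X^-_u:=X_u-\delta_u,\qquad Y^+_u:=Y_u+\delta_u .
\]
For $u=(i,k)$ with $k<n$, define bits $\alpha_u,\beta_u,\gamma_u$ by the following table.
\[
\begin{array}{l|ccc}
\text{type of }u&\alpha_u&\beta_u&\gamma_u\\ \hline
\text{LL}&\varepsilon_u&\eta_u&0\\
\text{HH}&\varepsilon_u&\eta_v&0\\
\text{HL}&0&0&\varepsilon_u\\
\text{LH, with }Y_u\le Y_v&\varepsilon_u&\eta_u&\eta_v\\
\text{LH, with }Y_u>Y_v&\varepsilon_u&\eta_v&\eta_u
\end{array}
\]
The bit $\eta_u$ is used at $u$ if $u$ is light, and at the left neighbor of $u$ if $u$ is heavy. So each of
the old bits is used exactly once. Therefore $(x,\varepsilon,y,\eta)\mapsto(X,Y,\alpha,\beta,\gamma)$ is a
bijection onto the tuples in which $X,Y$ are arbitrary integer arrays and the bits are arbitrary apart
from the zeros in the table.

\begin{lemma}\label{lem:sym}
The conditions \eqref{eq:T} for $(x,\varepsilon)$ and $(y,\eta)$, together with \eqref{eq:L}, are equivalent to
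\begin{alignat}{3}
X_o&\ge0,\qquad& X_u-h_v\alpha_u&\le X^-_v,\qquad&\max\{X_o,X_w\}&\le X^-_u-(1-h_u)\alpha_u,
\label{eq:A}\tag{A}\\
Y_o&\ge0,\qquad& Y^+_u-h_v\beta_u&\le Y_v,\qquad&\max\{Y_o,Y^+_w\}&\le Y_u-(1-h_u)\beta_u .
\label{eq:B}\tag{B}
\end{alignat}
Moreover,
\begin{equation}\label{eq:content}
(x_v-\hx_u)+(y_v-\hy_u)\ =\ (X_v+Y_v)-(X_u+Y_u)+\alpha_u+\beta_u+\gamma_u .
\end{equation}
\end{lemma}

\begin{proof}
We have $y_v=Y_v+h_v\eta_v$ and $\hy_u=Y_u-(1-h_u)\eta_u$. In each line of the table,
$\alpha_u+\beta_u+\gamma_u=\varepsilon_u+(1-h_u)\eta_u+h_v\eta_v$. This gives \eqref{eq:content}.

\smallskip
\emph{The conditions on $(x,\varepsilon)$.} Note that $\alpha_u=\varepsilon_u$ whenever $u$ is light or $v$ is
heavy. Consider the inequalities $x_u\le x_v$ and $\hx_u\le x_v-\delta_v$. If $v$ is light, the first implies
the second. If $v$ is heavy, the second implies the first. In both cases, the stronger one is the middle
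inequality in \eqref{eq:A}.

Besides $x_o\ge0$, the remaining inequalities are $x_o\le\hx_u$, $x_w\le\hx_u$ and $x_w\le x_u-\delta_u$. If $u$
is light, they amount to the last inequality in \eqref{eq:A}. If $u$ is heavy, that inequality reads
$\max\{x_o,x_w\}\le x_u-\delta_u$, and it implies all three because $x_u-\delta_u\le\hx_u$. Conversely, it
follows from \eqref{eq:T} and \eqref{eq:L}, since $x_o\le\hx_{u'}\le x_u-\delta_u$ for the left neighbor $u'$
of $u$.

\smallskip
\emph{The conditions on $(y,\eta)$.} At every site, $\max\{y_u,\hy_u+\delta_u\}=Y^+_u$. So these conditions
say that $y_o\ge0$, $Y^+_u\le y_v$ and $\max\{y_o,Y^+_w\}\le\hy_u$. Equivalently,
\begin{equation}\label{eq:B'}\tag{B$'$}
Y_o\ge0,\qquad Y^+_u-h_v\eta_v\le Y_v,\qquad\max\{Y_o,Y^+_w\}\le Y_u-(1-h_u)\eta_u .
\end{equation}
At sites of type LL, HH and HL, the systems \eqref{eq:B} and \eqref{eq:B'} coincide. Let $u$ have type LH,
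and put $J=\max\{Y_o,Y^+_w\}$.

We claim that each of the two full systems implies $J\le Y_v$. In either system, the middle inequalities
show that $Y^+$ is nondecreasing along rows, because $h\le\delta$ at every site. The site $v$ is heavy, so
it is not the last site of its row, and the last inequality is imposed at $v$. It gives
$\max\{Y_o,Y^+_{(i+1,k+2)}\}\le Y_v$. Since $Y^+_w\le Y^+_{(i+1,k+2)}$, the claim follows.

We may therefore assume $J\le Y_v$. At $u$, the two systems read
\[
\text{(B)}:\ \ J\le Y_u-\beta_u\le Y_v,\qquad\qquad
\text{(B$'$)}:\ \ J\le Y_u-\eta_u\ \text{ and }\ Y_u-\eta_v\le Y_v .
\]
If $Y_u\le Y_v$, then $\beta_u=\eta_u$, and both reduce to $J\le Y_u-\eta_u$. If $Y_u>Y_v$, then
$\beta_u=\eta_v$ and $J\le Y_u-1$, and both reduce to $Y_u-\eta_v\le Y_v$.
\end{proof}

\subsection{Profiles}
Given a lattice shuffle, apply the change of variables with its own content array $C$. Its
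\emph{profile} is
\[
\omega=(C,S,\sigma,\gamma),\qquad\text{where}\quad S:=X+Y\quad\text{and}\quad\sigma:=\alpha+\beta .
\]
The profile determines the content $\kappa=C(\ell,\cdot)$. It also determines the sum $\pi\in\zz^{2\ell}$ of the
shapes of $P$ and $Q$, which is read from $S$ at the sites $(i,n)$ and $(i,0)$. Let $E_\omega(\theta)$ be the
number of lattice shuffles with profile $\omega$ in which $P$ has shape $\theta$. This is a finitely
supported function on $\zz^{2\ell}$.

\begin{thm}\label{thm:profile}
For every profile $\omega$, every balanced pair, and all $\theta,\theta'\in\zz^{2\ell}$, we have
\[
E_\omega(\pi-\theta)=E_\omega(\theta)\qquad\text{and}\qquad
E_\omega(\theta)\,E_\omega(\theta')\ \le\ E_\omega(\theta\sqcup\theta')\,E_\omega(\theta\sqcap\theta').
\]
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:coord}, \ref{lem:L} and~\ref{lem:sym}, lattice shuffles with profile $\omega$ correspond to
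tuples $(X,Y,\alpha,\beta,\gamma)$ with the given $S,\sigma,\gamma$ that satisfy \eqref{eq:A} and \eqref{eq:B}.
Here we use \eqref{eq:content}: it shows that the number of letters $k+1$ in $P_i$ and $Q_i$ together is the
same for all these tuples, so all of them have content array $C$.

Encode such a tuple by the vector $z=(X,Z)$, where $Z_u:=X_u-\alpha_u$. Let $L$ be the set of integer vectors
$z$ which satisfy \eqref{eq:A} and have $\alpha_u\in\{0,1\}$, with $\alpha_u=0$ in type HL. The set $L$ is
alcoved. Indeed, $\alpha_u=X_u-Z_u$, the left side of the middle inequality in \eqref{eq:A} is $X_u$ or $Z_u$,
and the right side of the last one is $Z_u$ or $X_u-\delta_u$.

Put $\zeta:=(S+\delta,\ S+\delta-\sigma)$, which depends only on $\omega$. Then
\[
\zeta-z\ =\ (Y^+,\ Y^+-\beta).
\]
So the reflection $z\mapsto\zeta-z$ replaces $X,X^-,\alpha$ by $Y^+,Y,\beta$. Since $Y^+_o=Y_o$, it turns
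\eqref{eq:A} into \eqref{eq:B}, and it turns the restrictions on $\alpha$ into those on $\beta$. Hence the
lattice shuffles with profile $\omega$ are in bijection with
\[
K\ :=\ L\cap(\zeta-L).
\]
This set is alcoved and invariant under the reflection.

The shape of $P$ is the projection $\partial z$ of $z$ to the coordinates $X_{(i,n)}$ and $X_{(i,0)}$. These
sites are light, so $\partial(\zeta-z)=\pi-\partial z$. This proves the equality. For the inequality, apply
Theorem~\ref{thm:HKS} to the indicator functions of the four sets $\{z\in K:\partial z=\tau\}$, where
$\tau=\theta,\ \theta',\ \theta\sqcup\theta',\ \theta\sqcap\theta'$. The hypothesis holds by Lemma~\ref{lem:alcoved}.
\end{proof}

Summing the equality over all profiles with given $\kappa$ and $\pi$, for any $n$ at least the length of
$\kappa$, we obtain
\begin{equation}\label{eq:swap}
N^\kappa_\ell(\theta,\theta')\ =\ N^\kappa_\ell(\theta',\theta)\qquad\text{for all }\ell\ge1\text{ and }
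\theta,\theta'\in\cS_\ell .
\end{equation}

\section{The Littlewood--Richardson rule}\label{s:LR}

\begin{thm}\label{thm:LR}
For all $\theta,\theta'\in\cS_\ell$ and all partitions $\kappa$, we have
$m^\kappa(\theta,\theta')=N^\kappa_\ell(\theta,\theta')$.
\end{thm}

\begin{proof}
We use \eqref{eq:swap} to slide one tableau past the other. For $\theta=\lambda/\mu\in\cS_\ell$, let
$\theta^{\mathrm{top}}\in\cS_{\ell+1}$ be obtained by prepending the part $\lambda_1$ to both $\lambda$ and $\mu$.
Let $\theta^{\mathrm{bot}}\in\cS_{\ell+1}$ be obtained by appending a zero to both. These operations add an empty
row at the top and at the bottom, respectively.

Let $P$ and $Q$ have shapes $\theta$ and $\theta'$. The rows of the pair $(Q,P)$ are listed as
$Q_1,P_1,\dots,Q_\ell,P_\ell$. If we regard $(P,Q)$ as a pair with shapes
$(\theta^{\mathrm{top}},\theta'^{\,\mathrm{bot}})$, its rows are listed as
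\[
\varnothing,\ Q_1,\ P_1,\ \dots,\ Q_\ell,\ P_\ell,\ \varnothing .
\]
The conditions \eqref{eq:lattice} at the old rows are unchanged. The condition at the new first row is
trivial, and the one at the new last row follows from the condition at the preceding row. Together with
\eqref{eq:swap}, this gives
\[
N^\kappa_\ell(\theta,\theta')\ =\ N^\kappa_\ell(\theta',\theta)\ =\
N^\kappa_{\ell+1}(\theta^{\mathrm{top}},\theta'^{\,\mathrm{bot}}).
\]
Apply this identity $\ell$ times. We find that $N^\kappa_\ell(\theta,\theta')$ counts pairs $(P,Q)$ of content
$\kappa$ for which the sequence
\[
\varnothing,\ Q_1,\ \varnothing,\ Q_2,\ \dots,\ \varnothing,\ Q_\ell,\ P_1,\ \varnothing,\ P_2,\ \varnothing,\ \dots,\
P_\ell,\ \varnothing
\]
satisfies \eqref{eq:lattice}. For this sequence, \eqref{eq:lattice} is equivalent to the weaker looking system
\begin{equation}\label{eq:plain}
\#_r(k+1)\ \le\ \#_{r-1}(k)\qquad\text{for all }r,k .
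\end{equation}
Indeed, among any three consecutive rows one is empty. So if $\ov_r(k)>0$, then $R_r$ is empty, and
\eqref{eq:plain} at $r+1$ gives
\[
\#_r(k+1)+\ov_r(k)\ \le\ \#_{r+1}(k+1)\ \le\ \#_r(k)\ =\ \#_{r-1}(k).
\]
Empty rows can be removed from \eqref{eq:plain} without changing the system. What remains is the condition
of Lemma~\ref{lem:row} for the tableau formed by placing $Q$ to the northeast of $P$. The result follows from
Theorem~\ref{thm:Buch}.
\end{proof}

\begin{cor}\label{cor:decomp}
Fix $\pi\in\zz^{2\ell}$ and a partition $\kappa$. There is a finite family of functions $E_\omega$, each with the
two properties in Theorem~\ref{thm:profile}, such that
\[
m^\kappa(\theta,\pi-\theta)\ =\ \sum_\omega E_\omega(\theta)\qquad\text{for all }\theta\in\zz^{2\ell}.
\]
\end{cor}

\begin{proof}
Take $n\ge1$ at least the length of $\kappa$, and group the lattice shuffles by profile.
\end{proof}

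\section{Proof of the HKSG inequality}\label{s:main}

\subsection{The reflection lemma}

\begin{lemma}\label{lem:reflect}
Let $\Phi:\zz^m\to\zz^m$ have the four functions property, and let $\fa,\fb,\fc,\fd:\zz^m\to\rr_{\ge0}$ satisfy
\eqref{eq:cond} for the pair \eqref{eq:Phi}. Let $\pi\in\zz^m$, and let $E:\zz^m\to\rr_{\ge0}$ be finitely
supported, with $E(\pi-x)=E(x)$ and $E(x)E(y)\le E(x\sqcup y)E(x\sqcap y)$ for all $x,y$. Then
\[
\sum_x\fa(x)\,\fb(\pi-x)\,E(x)\ \le\ \sum_x\fc(x)\,\fd(\pi-x)\,E(x).
\]
\end{lemma}

\begin{proof}
Define
\begin{alignat*}{2}
f_1(x)&:=\fa(x)\,\fb(\pi-x)\,E(x),\qquad&f_2(x)&:=\fb(x)\,\fa(\pi-x)\,E(x),\\
f_3(x)&:=\fc(x)\,\fd(\pi-x)\,E(x),\qquad&f_4(x)&:=\fd(x)\,\fc(\pi-x)\,E(x).
\end{alignat*}
By \eqref{eq:Phi},
\[
(\pi-y)\sqcup(\pi-x)=\pi-(x\sqcap y),\qquad(\pi-y)\sqcap(\pi-x)=\pi-(x\sqcup y).
\]
Multiply \eqref{eq:cond} at $(x,y)$, \eqref{eq:cond} at $(\pi-y,\pi-x)$, and the inequality for $E$. This gives
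$f_1(x)f_2(y)\le f_3(x\sqcup y)f_4(x\sqcap y)$, and hence
$(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$. By the symmetry of $E$, we have $\sum f_1=\sum f_2$ and
$\sum f_3=\sum f_4$. Now take square roots.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\pi$ and $\kappa$, and choose $\ell$ with $\pi\in\cS_\ell$. All shapes with $\theta+\theta'=\pi$ lie in
$\cS_\ell$. Restrict the four functions to $\cS_\ell$ and extend them by zero to $\zz^{2\ell}$. By
Lemma~\ref{lem:alcoved}, condition \eqref{eq:cond} still holds. A balanced pair has the four functions property
by Theorem~\ref{thm:HKS}. Apply Lemma~\ref{lem:reflect} to each function $E_\omega$ from
Corollary~\ref{cor:decomp}, and sum over $\omega$. We obtain
\[
\sum_{\theta+\theta'=\pi}\fa(\theta)\fb(\theta')\,m^\kappa(\theta,\theta')\ \le\
\sum_{\theta+\theta'=\pi}\fc(\theta)\fd(\theta')\,m^\kappa(\theta,\theta').
\]
This is \eqref{eq:fiber}. Since $|\theta|+|\theta'|=|\pi|$ throughout, the cases $|\kappa|=|\pi|$ give its Schur
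version. Summing over $\pi$ proves \eqref{eq:HKSG} and its Schur version. \qed

\subsection{Proof of Corollary~\ref{cor:KSpeyer}}
Apply Lemma~\ref{lem:interp} to $v=\theta-\theta'$ and $w=\tau-\theta'$. The function $\varphi=\psi-\psi(0)$ defines
a balanced pair, for which
\[
\theta\sqcup\theta'=\tau-\psi(0)\cdot(1,\dots,1),\qquad\theta\sqcap\theta'=\tau'+\psi(0)\cdot(1,\dots,1).
\]
These are skew shapes by Lemma~\ref{lem:alcoved}. They are horizontal translates of $\tau$ and $\tau'$, so they
have the same Grothendieck polynomials. Apply Theorem~\ref{thm:main} to the indicator functions of $\theta$,
$\theta'$, $\theta\sqcup\theta'$ and $\theta\sqcap\theta'$. \qed

\section{Proof of the classification}\label{s:class}

\subsection{Largest parts of constituents}
For partitions $\lambda,\mu$ and $r\ge2$, let
\[
W_r(\lambda,\mu)\ :=\ \min\{\lambda_p+\mu_q\,:\,p+q=r,\ p,q\ge1\}.
\]

\begin{lemma}\label{lem:Weyl}
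If $\fs_\lambda\fs_\mu\les\fs_{\lambda'}\fs_{\mu'}$ for partitions $\lambda,\mu,\lambda',\mu'$, then
$W_r(\lambda,\mu)\le W_r(\lambda',\mu')$.
\end{lemma}

\begin{proof}
We use two known facts. First, if $\fs_\kappa$ occurs in $\fs_{\lambda'}\fs_{\mu'}$, then
$\kappa_{p+q-1}\le\lambda'_p+\mu'_q$; these are the Weyl inequalities, see \cite{Ful00}. Second, if $\kappa$ is the
decreasing rearrangement of the sum of $\lambda$ and a permutation of $\mu$, then $\fs_\kappa$ occurs in
$\fs_\lambda\fs_\mu$; this is the PRV theorem \cite{Kum88,Mat89}. Take the permutation which reverses the first
$r-1$ coordinates. Then $W_r(\lambda,\mu)\le\kappa_{r-1}\le W_r(\lambda',\mu')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
(iii)$\Rightarrow$(i). Fix $\pi\in\zz^\ell$ and $\kappa$. Apply Corollary~\ref{cor:decomp} to
$(\pi,0)\in\zz^{2\ell}$, and put $E(\lambda):=E_\omega(\lambda,0)$. Then $E(\pi-\lambda)=E(\lambda)$. Given
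$\lambda,\mu\in\zz^\ell$, apply Lemma~\ref{lem:interp} to the vectors $(\lambda-\mu,0)$ and $(\Phi(\lambda-\mu),0)$ in
$\zz^{\ell+1}$. The resulting function vanishes at $0$, so it defines a balanced pair, and this pair agrees with
\eqref{eq:Phi} on $(\lambda,\mu)$. Hence $E(\lambda)E(\mu)\le E(\lambda\sqcup\mu)E(\lambda\sqcap\mu)$. Apply
Lemma~\ref{lem:reflect}, and sum over $\omega$ and $\pi$.

\smallskip
(i)$\Rightarrow$(ii). Multiplying all four functions by $M^{|\lambda|}$ preserves \eqref{eq:cond}. Compare the
coefficients of $\tG_\kappa$, divide by $M^{|\kappa|}$, and let $M\to\infty$. Only the terms with
$|\lambda|+|\mu|=|\kappa|$ survive, and they give the coefficients of $\fs_\kappa$ in (ii).

\smallskip
(ii)$\Rightarrow$(iii). Let $f_1,\dots,f_4$ be finitely supported and satisfy \eqref{eq:cond}. Translate them by
$M\rho$, where $\rho=(\ell,\ell-1,\dots,1)$, and apply (ii). Evaluate at $\ell$ variables equal to $1$. By the Weyl
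dimension formula, $\fs_{M\rho+\lambda}(1^\ell)/\fs_{M\rho}(1^\ell)\to1$ as $M\to\infty$, for every fixed
$\lambda\in\zz^\ell$. In the limit we get the four functions property.

Now fix $v\in\zz^\ell$, put $w=\Phi(v)$, and fix $i<j$ in $[\ell+1]$. Let $\xi$ be the partition with
$\xi_{\ell+1}=0$ whose gaps $\xi_p-\xi_{p+1}$, for $p\in[\ell]$, equal $(\ell+1)M$ if $p\in\{i-1,j-1\}$ and equal $M$
otherwise. We claim that
\begin{equation}\label{eq:gap}
\xi_p+\xi_q\ \ge\ \xi_i+\xi_j+M\qquad\text{whenever }\ p\le q,\ \ p+q=i+j,\ \ p\ne i .
\end{equation}
If $p<i$, then $\xi_p\ge\xi_i+(\ell+1)M$ and $\xi_j\le\ell M$. If $p>i$, then $q<j$, so
$\xi_q\ge\xi_j+(\ell+1)M$ and $\xi_i-\xi_p\le\ell M$. This proves \eqref{eq:gap}.

For large $M$, the vectors $\xi+v$, $\xi$, $\xi+w$ and $\xi+v-w$ are partitions. Applying (ii) to their indicator
functions gives $\fs_{\xi+v}\,\fs_\xi\les\fs_{\xi+w}\,\fs_{\xi+v-w}$. By \eqref{eq:gap}, for both products the minimum
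defining $W_{i+j}$ is attained at $\{p,q\}=\{i,j\}$. So Lemma~\ref{lem:Weyl} gives
\[
\min\{v_i,v_j\}\ \le\ \min\{v_j+(w_i-w_j),\ v_i-(w_i-w_j)\}.
\]
This says that $w_i-w_j$ lies weakly between $0$ and $v_i-v_j$. \qed

\section{Further results and applications}\label{s:app}

\subsection{Sums over alcoved sets}

\begin{cor}\label{cor:alcoved}
Let $K\subseteq\zz^m\times\cS_\ell$ be alcoved, and put $F_p:=\sum_{\theta:(p,\theta)\in K}\tG_\theta$. For every
balanced pair and all $p,p'\in\zz^m$, we have $F_p\,F_{p'}\leg F_{p\sqcup p'}\,F_{p\sqcap p'}$. The same holds with
$\fs$ and $\les$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:alcoved}, the indicator functions of the four fibers of $K$ satisfy \eqref{eq:cond}.
\end{proof}

One example is given by the lower Schur functions $\sum_{\nu\subseteq\lambda}\fs_\nu$ of \cite[\S3.4]{CCPS26}. By
Lemma~\ref{lem:interp}, they satisfy the analogue of \eqref{eq:Speyer}. This answers, for straight shapes, a
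question in \cite[\S1.4]{LN26}. Another example is Buch's second family of skew functions,
$\tG_{\lambda/\!/\mu}=\sum_\nu\tG_{\lambda/\nu}$, where $\mu\subseteq\lambda$ and the sum is over $\nu$ with
$\max\{\mu_i-1,\mu_{i+1}\}\le\nu_i\le\mu_i$ for all $i$.

\subsection{Differential log-concavity}
Let $\mathfrak S(z):=\sum_\mu\fs_\mu\prod_j z_j^{\mu_j}/\mu_j!$, where the sum is over all partitions. Write
$\partial^\lambda:=\prod_j(\partial/\partial z_j)^{\lambda_j}$, and let $e_i$ be the $i$-th unit vector.

\begin{cor}[{\cite[Conj.~11.7]{CCPS26}}]\label{cor:SLC}
Let $\lambda$ be a sequence of nonnegative integers and $z$ a sequence of nonnegative reals, both finitely
supported. For every $i\ge1$,
\[
\partial^{\lambda+2e_i}\mathfrak S(z)\cdot\partial^{\lambda}\mathfrak S(z)\ \les\
\big(\partial^{\lambda+e_i}\mathfrak S(z)\big)^2 .
\]
\end{cor}

That this follows from Corollary~\ref{cor:KLS} was observed in \cite[\S11.3]{CCPS26}. We include the argument.

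\begin{proof}
Put $U(\nu):=\prod_j z_j^{\nu_j}/\nu_j!$ if $\nu\ge0$, and $U(\nu):=0$ otherwise. Then
$\partial^\lambda\mathfrak S(z)=\sum_\mu U(\mu-\lambda)\fs_\mu$. Each factor of $U$ is a log-concave sequence without
internal zeros, so
$U(\nu)U(\nu')\le U\big(\lceil\frac{\nu+\nu'}2\rceil\big)U\big(\lfloor\frac{\nu+\nu'}2\rfloor\big)$. Apply
Corollary~\ref{cor:KLS} with $\fa(\mu)=U(\mu-\lambda-2e_i)$, $\fb(\mu)=U(\mu-\lambda)$ and
$\fc(\mu)=\fd(\mu)=U(\mu-\lambda-e_i)$.
\end{proof}

\section{Final remarks and open problems}\label{s:final}

\subsection{More than two factors}
The Ahlswede--Daykin inequality extends to products of any number of sums \cite{RS93,AK96}. We do not know
whether that extension has a Schur positive version. Lemma~\ref{lem:reflect} uses the fact that one summand
of $\pi$ determines the other, and we have no substitute for three or more summands.

\subsection{Other operations}
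Condition (iii) of Theorem~\ref{thm:class} holds for some operations that are not coordinatewise. An example is
the pair of maximum and minimum in the lexicographic order, which has the four functions property by
\cite[Thm.~1.3]{HKS21}. On the other hand, taking the maximum in one coordinate and the minimum in another gives
an operation with the four functions property that violates (iii). We have proved the classification only
for straight shapes. For skew shapes the analogous condition is sufficient, by the same argument, and its
necessity is left open.

\subsection{Combinatorial interpretations}
Theorem~\ref{thm:LR} gives a counting rule for both sides of Corollary~\ref{cor:KSpeyer}, and the proof shows that
the inequality holds within each profile. The comparison goes through Theorem~\ref{thm:HKS}, so it does not give
an explicit injection. It would be interesting to find one.

\end{document}
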